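\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\Grtnn}{\Gr_{\ge0}}
\newcommand{\OGtnn}{\OG_{\ge0}}
\newcommand{\Space}{\mathcal{X}}
\newcommand{\Closure}{\overline{\mathcal{X}}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\xing}{\operatorname{xing}}

\begin{document}

\title[Ising model and the orthogonal Grassmannian: a short proof]
{Ising model and the positive orthogonal Grassmannian: a short proof}
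\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Galashin and Pylyavskyy: the
closure of the space of boundary correlation matrices of planar Ising networks is
homeomorphic, cell by cell, to the totally nonnegative orthogonal Grassmannian, and
both spaces are closed balls. We obtain their embedding by applying the Jordan--Wigner
operators to the distribution of the boundary spins, and we parametrize the cells using
Gaussian elimination and a three-term Pl\"ucker relation. Plabic graphs, dimers,
bosonization and random currents are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Spin correlations in the ferromagnetic Ising model obey many inequalities, and the
problem of finding all of them goes back to Kelly and Sherman~\cite{KS68}. For spins on
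the boundary of a planar graph, Lis~\cite{Lis} related this problem to total
positivity. Galashin and Pylyavskyy~\cite[Theorem~2.3]{GP} then solved it in this
setting. They identified the closure $\Closure_n$ of the space of boundary correlation
matrices with the totally nonnegative orthogonal Grassmannian $\OGtnn(n,2n)$
of~\cite{HW,HWX}, matched the cells of the two spaces, and showed that both are balls.

Their proof passes through the dimer model. It relies on Postnikov's parametrization of
positroid cells by plabic graphs~\cite{Pos}, on bridge removal~\cite{Lam16}, on
Skandera's inequalities~\cite{Ska}, and on either Dub\'edat's bosonization
identities~\cite{Dub} or the alternating flows of~\cite{Lis}. We replace all of these
by two observations.
\begin{itemize}
\item Apply the $2n$ Jordan--Wigner operators to the distribution of the boundary
spins. The resulting $2^n\times 2n$ matrix visibly contains the subspace of~\cite{GP}
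in its row span, and the commutation relations tell us how it changes when the network
is modified at the boundary. No correlation has to be computed.
\item An isotropic subspace has a basis whose first and last nonzero positions form a
matching, and this matching labels its cell. A crossing of the matching can be removed
by one step of elimination. By the symmetry $\Delta_I=\Delta_{[2n]\setminus I}$, a
single family of inequalities ensures that this step keeps all minors nonnegative.
\end{itemize}
The only outside results in the proof are classical determinant identities and Perron's
theorem on positive matrices.

The tools have well-known sources. That Ising transfer matrices rotate the
Jordan--Wigner operators is due to Kaufman~\cite{Kau}; see also~\cite{SML}. Induction
on boundary moves comes from electrical networks~\cite{CIM}. The corresponding
operations on $\OGtnn(n,2n)$ appear in~\cite{HW,HWX,OPT}, and the effect of a boundary
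edge or spike is found in~\cite[Theorem~3.22]{GP} as a consequence of the dimer
formula. The closest predecessor of Section~\ref{sec:ising} is the work of Huang, Kuo
and Wen~\cite{HKW}, who build a network by elementary moves and follow these moves in
the Grassmannian. The bases in Lemma~\ref{lemma:basis} are the minimal-span bases of
coding theory~\cite{KS95}, and inequality~\eqref{eq:key} is a form of Whitney's
reduction theorem~\cite{Whi}; compare~\cite[Section~7]{Lam16}. For the ball we use, as
\cite{GP} does, the flow method of Galashin, Karp and Lam~\cite{GKL19,GKL22}. We carry
it out in full, in coordinates in which the space is star-shaped.

Section~\ref{sec:main} contains the definitions and statements.
Section~\ref{sec:OG} treats the cells of $\OGtnn(n,2n)$, Section~\ref{sec:ising}
connects them to the Ising model, and Section~\ref{sec:ball} constructs the
homeomorphism with a ball. Section~\ref{sec:remarks} comments on the closures of the
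cells.

\section{Main results}\label{sec:main}

\subsection{The Ising model}\label{sec:model}
Let $G=(V,E)$ be a finite graph embedded in a disk, with vertices $b_1,\dots,b_n$ placed
counterclockwise on the boundary circle, and let $J:E\to\R_{>0}$. The pair $(G,J)$ is a
\emph{planar Ising network}. Choose $s\in\{\pm1\}^V$ with probability proportional to
$\prod_{e=\{u,v\}}\exp(J_es_us_v)$, and let $m_{i,j}$ be the expectation of
$s_{b_i}s_{b_j}$. We write $\Space_n$ for the set of all \emph{boundary correlation
matrices} $M=(m_{i,j})$ obtained in this way, and $\Closure_n$ for its closure, which
is compact. In a \emph{generalized} network we also allow $J_e=\infty$. Such an edge
forces its two spins to agree and contributes no factor. The resulting matrices are
limits of ordinary ones, so they lie in $\Closure_n$.

A \emph{medial graph} is a graph in the disk with boundary vertices
$d_1,\dots,d_{2n}$ of degree $1$, in counterclockwise order, and interior vertices of
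degree $4$, called \emph{crossings}. Closed curves without vertices are allowed. Color
the faces black and white in checkerboard fashion, so that the boundary arcs from
$d_{2j-1}$ to $d_{2j}$ border black faces. A \emph{medial network} is a medial graph
with a weight $J_v>0$ at every crossing $v$. It carries an Ising model with one spin
for each black face and one interaction for each crossing, between the two black
corners there. The $j$-th boundary spin is that of the face bordering the $j$-th black
arc. Thus $M$ is defined for medial networks as well.

The medial network of a generalized network $(G,J)$ is obtained by thickening $G$ to a
black region and pinching this region to a crossing of weight $J_e$ at the middle of
every finite edge $e$. Its black faces are the clusters of vertices joined by infinite
edges, so both networks have the same matrix $M$.

A \emph{strand} is a maximal walk that goes straight through each crossing. The strands
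pair up the boundary vertices, which gives a (perfect) matching $\tau$ on
$[2n]:=\{1,\dots,2n\}$, the \emph{medial pairing}. We also view $\tau$ as an
involution. A medial graph is \emph{reduced} if no strand is closed or crosses itself,
and no two strands cross twice. Its number of crossings is then $\xing(\tau)$, the
number of quadruples $a<b<c<d$ with $\{a,c\},\{b,d\}\in\tau$. Drawing chords in general
position shows that every matching comes from a reduced medial graph.

Every reduced medial network comes from a generalized network. Indeed, its faces are
disks, so we can put a vertex in each black face, draw an edge through each crossing,
and join each $b_j$ to the vertex of its face by an infinite edge. The cells of
$\Closure_n$ are\footnote{The word ``reduced'' is missing from the displayed definition
in~\cite[Section~6]{GP}, but it is needed for the cells to be disjoint: two parallel
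edges between $b_1$ and $b_2$ give the same pairing as no edge at all, and the same
matrices as a single edge.}
\[
\Space_\tau:=\{M\mid M\text{ comes from a reduced medial network with pairing }\tau\}
\subset\Closure_n.
\]

\subsection{The orthogonal Grassmannian}
We represent a point $X\in\Gr(n,2n)$ as the row span of an $n\times2n$ matrix with
columns $x_1,\dots,x_{2n}$ and maximal minors $\Delta_I$. It lies in $\Grtnn(n,2n)$ if
the matrix can be chosen with all $\Delta_I\ge0$, and we then choose it so. Put
\[
\OGtnn(n,2n):=\{X\in\Grtnn(n,2n)\mid\Delta_I=\Delta_{[2n]\setminus I}\text{ for all }I\}.
\]
Let $D:=\operatorname{diag}(1,-1,\dots,1,-1)$ and $\eta(u,v):=uDv^T$. Call $X$
\emph{isotropic} if $\eta$ vanishes on it. Equivalently, the space $X^\perp$ of linear
relations among the columns equals $XD$. By Jacobi's identity for complementary minors,
$\Delta_I(X^\perp D)=\Delta_{[2n]\setminus I}(X)$ up to a common factor. So $X$ is
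isotropic if and only if $\Delta_I=c\,\Delta_{[2n]\setminus I}$ for a constant $c$, and
then $c=\pm1$. Therefore \emph{$\OGtnn(n,2n)$ is the set of isotropic points of
$\Grtnn(n,2n)$}.

Reading indices cyclically, let $\pi_X(i)$ be the first $j\ge i$ such that
$x_i\in\Span(x_{i+1},\dots,x_j)$. This is the permutation that labels the positroid
cell of $X$ in~\cite{Pos,KLS}. The cells of $\OGtnn(n,2n)$ are
\[
\Pi_\tau:=\{X\in\OGtnn(n,2n)\mid\pi_X=\tau\},\qquad\tau\text{ a matching on }[2n].
\]
For $n=0$, all our spaces are single points.

\subsection{An embedding}
Let $M$ be a symmetric $n\times n$ matrix with unit diagonal. Following~\cite{GP}, let
$\phi(M)$ be the row span of the $n\times2n$ matrix $\widetilde M$ with entries
\begin{equation}\label{eq:double}
\widetilde m_{i,2i-1}=\widetilde m_{i,2i}=1,\qquad
\widetilde m_{i,2j-1}=-\widetilde m_{i,2j}=(-1)^{i+j+\mathbf 1(i<j)}m_{i,j}
\quad(i\ne j).
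\end{equation}
The odd and the even columns of $\widetilde M$ form the matrices $I_n+A$ and $I_n-A$,
where $A$ is skew-symmetric. Their sum is $2I_n$. Hence $\widetilde M$ has rank $n$ and
is determined by its row span, so $\phi$ is continuous and injective. Also $\phi(M)$ is
isotropic, since $(I_n+A)(I_n+A)^T=(I_n-A)(I_n-A)^T$.

\begin{theorem}[{\cite[Theorem~2.3]{GP}}]\label{thm:main}
We have $\Closure_n=\bigsqcup_\tau\Space_\tau$ and
$\OGtnn(n,2n)=\bigsqcup_\tau\Pi_\tau$. The map $\phi$ is a homeomorphism from
$\Closure_n$ onto $\OGtnn(n,2n)$, and $\phi(\Space_\tau)=\Pi_\tau$ for every matching
$\tau$. Each of the two spaces is homeomorphic to a closed ball of dimension
$\binom n2$.
\end{theorem}

The proof also yields the parametrization of the cells found in~\cite{GP}.

\begin{theorem}\label{thm:cells}
For every reduced medial graph with pairing $\tau$, the map $J\mapsto\phi(M)$ is a
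homeomorphism from $\R_{>0}^{\xing(\tau)}$ onto $\Pi_\tau$.
\end{theorem}

\begin{example}
Let $n=2$ and $m:=m_{1,2}$. The rows of $\widetilde M$ are $(1,1,m,-m)$ and
$(-m,m,1,1)$, and its minors $2m$, $1+m^2$, $1-m^2$ are nonnegative exactly when
$0\le m\le1$. Here are bases of $\phi(M)$ in the three cells:
\[
\begin{array}{lll}
m=0: & (1,1,0,0),\ (0,0,1,1), & \tau=\{\{1,2\},\{3,4\}\};\\
0<m<1: & (1-m^2,1+m^2,2m,0),\ (0,2m,1+m^2,1-m^2), & \tau=\{\{1,3\},\{2,4\}\};\\
m=1: & (1,0,0,-1),\ (0,1,1,0), & \tau=\{\{1,4\},\{2,3\}\}.
\end{array}
\]
In each case $\tau$ records where the basis vectors start and end.
\end{example}

\section{The totally nonnegative orthogonal Grassmannian}\label{sec:OG}

\subsection{Matchings}
A nonzero vector \emph{starts} at its first nonzero position and \emph{ends} at its
last one. These two positions are its \emph{endpoints}. For $I\subset[2n]$, let $X_I$
be the space of vectors of $X$ that vanish outside $I$. A basis of $X$ is
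\emph{adapted} to a matching $\tau$ if the pairs of endpoints of its vectors are the
pairs of $\tau$.

\begin{lemma}\label{lemma:basis}
Every isotropic $X\in\Gr(n,2n)$ has a basis adapted to some matching $\tau$. For any
such basis we have $\pi_X=\tau$, and for each interval $I$, the space $X_I$ is spanned
by the basis vectors that it contains. In particular,
$\OGtnn(n,2n)=\bigsqcup_\tau\Pi_\tau$.
\end{lemma}
\begin{proof}
Choose a basis minimizing the sum of the lengths (end minus start) of its vectors. No
two of them share a start or share an end, since we could otherwise shorten one by
subtracting a multiple of the other. If $u$ ended where $v$ starts, possibly with
$u=v$, then $\eta(u,v)$ would have exactly one nonzero term. So the $2n$ endpoints are
distinct and form a matching.

In an adapted basis, a linear combination starts at the first start and ends at the
last end of the vectors involved. This gives the claim about $X_I$. Now let
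$\{a<b\}\in\tau$. Since $X^\perp=XD$, for $a\le j\le 2n$ we have
$x_a\in\Span(x_{a+1},\dots,x_j)$ if and only if some vector of $X_{[a,j]}$ is nonzero
at $a$, that is, $j\ge b$. For $0\le j<b$, we have
$x_b\in\Span(x_{b+1},\dots,x_{2n},x_1,\dots,x_j)$ if and only if all vectors of
$X_{[j+1,b]}$ vanish at $b$, that is, $j\ge a$. Thus $\pi_X(a)=b$ and $\pi_X(b)=a$.
\end{proof}

For the rest of this section, fix $k\in[2n-1]$ and let $K$ range over the
$(n-1)$-element subsets of $[2n]\setminus\{k,k+1\}$. For $z\in\R^n$, let $\ell_K(z)$ be
the determinant of the columns indexed by $K$ together with $z$, inserted in the place
of column $k$. Put
\[
p_K:=\ell_K(x_k)=\Delta_{K\cup\{k\}},\qquad
q_K:=\ell_K(x_{k+1})=\Delta_{K\cup\{k+1\}}.
\]
We write $e_1,\dots,e_{2n}$ for the standard basis of $\R^{2n}$.

\begin{lemma}\label{lemma:adjacent}
Let $X\in\Pi_\tau$. If $\{k,k+1\}\notin\tau$, then $x_k,x_{k+1}$ are linearly
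independent and the other columns span $\R^n$. If $\{k,k+1\}\in\tau$, then
$e_k+e_{k+1}\in X$ and $x_k=x_{k+1}\ne0$.
\end{lemma}
\begin{proof}
In the first case neither $X^\perp=XD$ nor $X$ contains a nonzero vector supported on
$\{k,k+1\}$, and these are the two claims. In the second case $X$ contains such a
vector, which by isotropy is proportional to $e_k\pm e_{k+1}$. Hence
$x_k=\pm x_{k+1}\ne0$. Extending $x_k$ to a basis of columns gives $K$ with
$p_K=\pm q_K\ne0$, so the sign is $+$.
\end{proof}

\subsection{Three operations}
Let $g_k(t)$ be the $2n\times2n$ identity matrix with the block in rows and columns
$k,k+1$ replaced by
$\left(\begin{smallmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{smallmatrix}\right)$.
It preserves $\eta$. For $Y\in\Gr(n-1,2n-2)$ and $X\in\OGtnn(n,2n)$, put
\begin{align*}
\iota_k(Y)&:=\{(y_1,\dots,y_{k-1},c,c,-y_k,\dots,-y_{2n-2})\mid y\in Y,\ c\in\R\},\\
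\kappa_k(X)&:=\{(v_1,\dots,v_{k-1},-v_{k+2},\dots,-v_{2n})\mid v\in X,\ v_k+v_{k+1}=0\}.
\end{align*}
Note that $\iota_k(Y)$ is isotropic if and only if $Y$ is. In the next lemma we
identify $[2n]\setminus\{k,k+1\}$ with $[2n-2]$, preserving the order, and minors are
taken up to a common nonzero factor.

\begin{lemma}\label{lemma:minors}\leavevmode
\begin{enumerate}[\upshape(i)]
\item The point $\iota_k(Y)$ has $p_K=q_K=\Delta_K(Y)$, and its other minors vanish.
\item Right multiplication by $g_k(t)$ replaces $(p_K,q_K)$ with
$(p_K\cosh t+q_K\sinh t,\ p_K\sinh t+q_K\cosh t)$ and fixes the other minors.
\item The space $\kappa_k(X)$ is the row span of an $(n-1)\times(2n-2)$ matrix with
minors $p_K+q_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) holds because $\ell_K$ is linear and the block has determinant $1$. Let
$z:=(0,\dots,0,1)^T$. In (i), take $n-1$ rows with $c=0$ followed by the row
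$e_k+e_{k+1}$, so that columns $k$ and $k+1$ both equal $z$. In (iii), we have
$x_k+x_{k+1}\ne0$ by Lemma~\ref{lemma:adjacent}, so after row operations
$x_k+x_{k+1}=z$. The first $n-1$ rows then span $\{v\in X\mid v_k+v_{k+1}=0\}$. In both
cases, expand $\ell_K(z)$ along $z$. The cofactor has sign $(-1)^{|K\cap[k+2,2n]|}$,
which matches the minus signs in the definitions.
\end{proof}

\begin{proposition}\label{prop:step}
Let $\tau$ be a matching on $[2n]$.
\begin{enumerate}[\upshape(i)]
\item Suppose that $\{k,k+1\}\in\tau$, and delete this pair to get a matching $\tau'$
on $[2n-2]$. Then $\iota_k:\Pi_{\tau'}\to\Pi_\tau$ is a homeomorphism.
\item Suppose that $k$ and $k+1$ lie in two crossing pairs of $\tau$, and exchange $k$
and $k+1$ to get $\tau'$. Then $(Y,t)\mapsto Yg_k(t)$ is a homeomorphism
$\Pi_{\tau'}\times\R_{>0}\to\Pi_\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) An adapted basis of $Y$, together with $e_k+e_{k+1}$, gives an adapted basis of
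$\iota_k(Y)$. So $\iota_k$ inserts the pair $\{k,k+1\}$ into the matching. Every
$X\in\Pi_\tau$ has the form $\iota_k(Y)$ by Lemma~\ref{lemma:adjacent}. Nonnegativity
and continuity, in both directions, follow from Lemma~\ref{lemma:minors}(i).

(ii) We may assume that $b:=\tau(k)>k$. Otherwise $\tau(k)<\tau(k+1)<k$, and we reverse
the order of the coordinates, which preserves $\OGtnn(n,2n)$ and replaces $k$ with
$2n-k$. The crossing condition now says that $b>k+1$ and $\tau(k+1)\notin[k,b]$. If a
vector has no endpoint in $\{k,k+1\}$, then $g_k(t)$ does not change its endpoints. So
only two vectors of an adapted basis need attention.

\emph{The map lands in $\Pi_\tau$.} Let $Y\in\Pi_{\tau'}$, $t>0$ and $g:=g_k(t)$. Then
$Yg\in\OGtnn(n,2n)$ by Lemma~\ref{lemma:minors}(ii). In an adapted basis of $Y$, let
$v$ have endpoints $k+1,b$ and let $u$ have endpoints $k,\tau(k+1)$. Then $vg$ has
endpoints $k,b$. If $u$ ends at $k$, then $ug$ ends at $k+1$. If $u$ starts at $k$,
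then it ends after $b$, and the restrictions of $u$ and $v$ to $\{k,k+1\}$ are
independent. Subtracting a multiple of $vg$ from $ug$ then gives a vector with
endpoints $k+1,\tau(k+1)$. In both cases $Yg\in\Pi_\tau$.

\emph{Recovering $t$.} Now let $X\in\Pi_\tau$ be arbitrary. Among the vectors of an
adapted basis that lie in $X_{[k,b]}$, one starts at $k$ and all others start after
$k+1$. So there is a unique $\rho\in\R$ such that
\begin{equation}\label{eq:rho}
w_{k+1}=\rho\,w_k\qquad\text{for all }w\in X_{[k,b]}.
\end{equation}
The space $X_{[k,b]}$ has constant dimension on $\Pi_\tau$, so it depends continuously
on $X$, and hence so does $\rho$. If $X=Yg_k(t)$ as above, then taking $w=vg$ gives
$\rho=\coth t$. It remains to show, for every $X\in\Pi_\tau$, that $\rho>1$ and that
$Xg_k(-t)\in\Pi_{\tau'}$ when $\coth t=\rho$.

\emph{The main inequality.} Let $W:=\Span(x_c\mid c\notin[k,b])$. The vectors of
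$X_{[k,b]}$ correspond to the linear functionals on $\R^n$ that vanish on $W$. So
$x_k\notin W$, and $x_{k+1}-\rho x_k\in W$ by~\eqref{eq:rho}. We prove by induction on
$|K\cap[k,b]|$ that
\begin{equation}\label{eq:key}
q_K\le\rho\,p_K\qquad\text{for all }K.
\end{equation}
If $\ell_K$ vanishes on $W$, then equality holds. Otherwise the columns indexed by
$K\cup\{c\}$ form a basis for some $c\notin[k,b]$. Since $x_k\notin W$, the expansion
of $x_k$ in this basis involves some $x_a$ with $a\in K\cap[k,b]$. (In particular, this
case does not occur when $K\cap[k,b]$ is empty.) Put $R:=K\setminus\{a\}$ and
$L:=R\cup\{c\}$, so that $p_L>0$. The indices $k,k+1,a,c$ are in cyclic order, and the
three-term Pl\"ucker relation reads
\[
p_Kq_L=p_Lq_K+\Delta_{R\cup\{k,k+1\}}\Delta_{R\cup\{a,c\}}.
\]
By induction, $p_Lq_K\le p_Kq_L\le\rho\,p_Kp_L$. This proves~\eqref{eq:key}.

\emph{Removing the crossing.} Replacing $K$ with its complement in
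$[2n]\setminus\{k,k+1\}$ exchanges $p_K$ and $q_K$. So~\eqref{eq:key} also gives
$p_K\le\rho\,q_K$. If $\rho\le1$, the two inequalities force
$\ell_K(x_k-x_{k+1})=0$ for all $K$. This is impossible: by
Lemma~\ref{lemma:adjacent}, the vector $x_k-x_{k+1}$ is nonzero and can be completed to
a basis by the other columns. Thus $\rho=\coth t$ for a unique $t>0$.

Put $h:=g_k(-t)$. The minors of $Xh$ are those of $X$, except that $p_K$ and $q_K$
become $(\rho p_K-q_K)\sinh t\ge0$ and $(\rho q_K-p_K)\sinh t\ge0$. So
$Xh\in\OGtnn(n,2n)$. In an adapted basis of $X$, let $v$ have endpoints $k,b$ and let
$u$ have an endpoint at $k+1$. By~\eqref{eq:rho}, $vh$ starts at $k+1$. If $u$ starts
at $k+1$, then $uh$ starts at $k$. If $u$ ends at $k+1$, then $uh$ ends at $k$ or
$k+1$, and $\eta(uh,vh)=0$ rules out $k+1$. Hence $Xh\in\Pi_{\tau'}$.
\end{proof}

\section{From the Ising model to the orthogonal Grassmannian}\label{sec:ising}

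\subsection{Building medial graphs}
Remove a boundary point between $d_{2n}$ and $d_1$, and identify the rest of the disk
with the closed upper half-plane. Consider three moves performed next to the boundary
line, after which the boundary vertices are renumbered from left to right:
\begin{itemize}
\item \emph{insertion}: add an edge between two new consecutive boundary vertices
$d_k,d_{k+1}$;
\item \emph{crossing}: make the edges at $d_k$ and $d_{k+1}$ cross each other;
\item \emph{joining}: connect the edges at $d_k$ and $d_{k+1}$ to each other, deleting
these two vertices.
\end{itemize}
The following lemma is standard; see~\cite{CIM} for statements of this kind.

\begin{lemma}\label{lemma:build}
Every medial graph is obtained from the empty one by these moves. Every nonempty
reduced medial graph is obtained from a reduced one by an insertion or a crossing.
\end{lemma}
\begin{proof}
Draw the graph in general position, with two edges going up and two going down at each
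crossing, and lower a horizontal line from above the graph to the boundary. The part
above the line changes by an insertion at each local maximum, by a crossing move at
each crossing, and by a joining at each local minimum.

Now let the graph be reduced. Consider a simple path from $d_a$ to $d_b$ consisting of
the edge at $d_a$ followed by a possibly empty part of a single strand $\beta$. Every
strand is such a path. Choose one with $|a-b|$ minimal, and let $\Omega$ be the open
region between the path and the boundary line. All crossings on the path lie on
$\beta$. Since the graph is reduced, a maximal piece of a strand inside $\Omega$ cannot
have both ends on the path. So it has an end at some $d_c$ strictly between $d_a$ and
$d_b$.

Suppose that such a $d_c$ exists, and follow its edge. If the edge ends on the boundary
line, stop. If it ends on the path, continue along $\beta$ to $d_b$. If it ends at a
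crossing in $\Omega$, turn onto the other strand and follow it inside $\Omega$ to the
boundary line. Each case contradicts minimality. Therefore $|a-b|=1$ and $\Omega$ is a
face. In particular, the path never goes straight through a crossing, so it has one or
two edges. We can undo an insertion or a crossing accordingly, and the graph stays
reduced.
\end{proof}

\subsection{Jordan--Wigner operators}
Let $\Fcal_n$ be the space of real functions of $\sigma\in\{\pm1\}^n$, with
$\langle h,f\rangle:=\sum_\sigma h(\sigma)f(\sigma)$. Let $S_j$ be multiplication by
$\sigma_j$, and let $F_j$ be the substitution $\sigma_j\mapsto-\sigma_j$. Define
$E_0,\dots,E_{2n-1}$ and $\gamma_1,\dots,\gamma_{2n}$ by
\[
E_0:=S_1,\qquad E_{2j-1}:=F_j,\qquad E_{2j}:=S_jS_{j+1},\qquad
\gamma_l:=E_0E_1\cdots E_{l-1}.
\]
The $E_k$ are symmetric involutions. Two of them anticommute if their indices are
consecutive, and commute otherwise. Hence, for $k\ge1$, the operator $E_k$ anticommutes
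with $\gamma_k$ and with $\gamma_{k+1}=\gamma_kE_k$, and commutes with every other
$\gamma_l$. Explicitly,
\begin{equation}\label{eq:gamma}
\gamma_{2j-1}=(-1)^{j-1}S_jF_1\cdots F_{j-1},\qquad
\gamma_{2j}=(-1)^{j-1}S_jF_1\cdots F_j,
\end{equation}
and so $\gamma_l^T=(-1)^{l-1}\gamma_l$. For $f\in\Fcal_n$, consider the subspace
\[
X(f):=\{(\langle h,\gamma_1f\rangle,\dots,\langle h,\gamma_{2n}f\rangle)\mid
h\in\Fcal_n\}\subset\R^{2n}.
\]

The \emph{boundary function} $f\in\Fcal_n$ of a medial network sends $\sigma$ to the
total weight of the spin configurations with boundary spins $\sigma$. Thus
$m_{i,j}=\langle\sigma_i\sigma_j,f\rangle/Z$, where $Z:=\langle1,f\rangle>0$.

\begin{lemma}\label{lemma:contains}
For every medial network, we have $\phi(M)\subset X(f)$.
\end{lemma}
\begin{proof}
Take $h:=(-1)^{i-1}\sigma_i/Z$. By~\eqref{eq:gamma},
\[
\langle h,\gamma_{2j-1}f\rangle
=(-1)^{i+j}\langle F_1\cdots F_{j-1}(\sigma_i\sigma_j),f\rangle/Z
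=(-1)^{i+j+\mathbf 1(i<j)}m_{i,j}.
\]
For $\gamma_{2j}$ there is one more flip $F_j$, which negates $\sigma_i\sigma_j$ unless
$i=j$. So $h$ produces the $i$-th row of~\eqref{eq:double}.
\end{proof}

\begin{proposition}\label{prop:moves}
For every medial network, we have $X(f)=\phi(M)\in\OGtnn(n,2n)$. An insertion, a
crossing and a joining at $d_k,d_{k+1}$ act on this point by $\iota_k$, $g_k(t)$ and
$\kappa_k$, respectively. Here $t$ is related to the weight $J$ of the new crossing by
$t=2J$ for even $k$, and by $\tanh(t/2)=e^{-2J}$ for odd $k$.
\end{proposition}
\begin{proof}
The first claim is trivial for the empty network. By Lemma~\ref{lemma:build}, we may
assume it for a network with boundary function $f$ and perform one move. Let $f'$ and
$M'$ belong to the new network. Let $X'$ be $\iota_k(X(f))$, $X(f)g_k(t)$ or
$\kappa_k(X(f))$, according to the move. By Lemma~\ref{lemma:minors}, $X'$ is the row
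span of a matrix of the same size as $\widetilde{M'}$ whose maximal minors do not take
both signs. It suffices to prove that $X(f')\subset X'$. Indeed, in the chain
\[
\phi(M')\subset X(f')\subset X'
\]
all three spaces are then equal by dimension, and so they are both isotropic and
totally nonnegative.

\emph{Crossing.} For $k=2j$, the move adds an interaction between boundary spins $j$
and $j+1$, so $f'=\exp(JE_k)f$. For $k=2j-1$, it creates a new $j$-th boundary spin
that interacts with the old one, so $f'=(e^J+e^{-J}E_k)f$. In both cases $f'$ is a
positive multiple of $Tf$, where $T:=\exp(tE_k/2)$. We have $T^{-1}\gamma_lT=\gamma_l$
for $l\ne k,k+1$, while
\begin{align*}
T^{-1}\gamma_kT&=\gamma_k\exp(tE_k)=\gamma_k\cosh t+\gamma_{k+1}\sinh t,\\
T^{-1}\gamma_{k+1}T&=\gamma_{k+1}\exp(tE_k)=\gamma_k\sinh t+\gamma_{k+1}\cosh t.
\end{align*}
Since $\langle h,\gamma_lTf\rangle=\langle Th,T^{-1}\gamma_lTf\rangle$, we get
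$X(f')=X(f)g_k(t)$.

\emph{Insertion.} For $k=2j-1$, the move creates an isolated black face. For $k=2j$, it
splits the $j$-th black arc into two arcs of the same face. So $f'=Uf$, where
$U:\Fcal_{n-1}\to\Fcal_n$ is given by
\[
(Uf)(\sigma):=f(\sigma_1,\dots,\sigma_{j-1},\sigma_{j+1},\dots,\sigma_n)\cdot
\begin{cases}1,&k=2j-1,\\ \mathbf 1(\sigma_j=\sigma_{j+1}),&k=2j.\end{cases}
\]
From~\eqref{eq:gamma} and $E_kU=U$ we read off
\begin{equation}\label{eq:U}
\gamma_lU=U\gamma_l\ \ (l<k),\qquad(\gamma_k-\gamma_{k+1})U=0,\qquad
\gamma_{l+2}U=-U\gamma_l\ \ (l\ge k).
\end{equation}
Applying these identities to $f$ and pairing with $h$ gives
$X(Uf)\subset\iota_k(X(f))$.

\emph{Joining.} For $k=2j-1$, the move sums $f$ over $\sigma_j$. For $k=2j$, it
restricts $f$ to $\sigma_j=\sigma_{j+1}$. So $f'=U^Tf$. The transposes
of~\eqref{eq:U} are
\[
\gamma_lU^T=U^T\gamma_l\ \ (l<k),\qquad U^T(\gamma_k+\gamma_{k+1})=0,\qquad
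\gamma_lU^T=-U^T\gamma_{l+2}\ \ (l\ge k),
\]
and they give $X(U^Tf)\subset\kappa_k(X(f))$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
We induct on $n+\xing(\tau)$, the empty graph being trivial. By
Lemma~\ref{lemma:build}, the graph arises from a smaller reduced one by an insertion or
a crossing at some $d_k,d_{k+1}$. In the first case $\{k,k+1\}\in\tau$. In the second
case the strands at $d_k$ and $d_{k+1}$ are distinct and meet exactly once, so their
pairs in $\tau$ cross. By Proposition~\ref{prop:moves}, the move acts on $\phi(M)$ by
the corresponding homeomorphism of Proposition~\ref{prop:step}, and the change of
variable $J\mapsto t$ is a homeomorphism of $\R_{>0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for the last sentence]
Proposition~\ref{prop:moves} and continuity give
$\phi(\Closure_n)\subset\OGtnn(n,2n)$. Theorem~\ref{thm:cells} gives
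$\phi(\Space_\tau)=\Pi_\tau$, and the sets $\Pi_\tau$ partition $\OGtnn(n,2n)$ by
Lemma~\ref{lemma:basis}. So the continuous injection $\phi$ maps the compact space
$\Closure_n$ onto $\OGtnn(n,2n)$. It is therefore a homeomorphism, and the sets
$\Space_\tau$ partition $\Closure_n$.
\end{proof}

\section{A homeomorphism with a ball}\label{sec:ball}

\begin{proof}[Proof of the last sentence of Theorem~\ref{thm:main}]
For $n=1$ both spaces are points, so let $n\ge2$. Let $H$ be the adjacency matrix of
the path $1,2,\dots,2n$. Then $\exp(tH)$ acts on $\bigwedge^n\R^{2n}$ by
$\exp(t\widehat H)$, where $\widehat H$ is the adjacency matrix of the graph on
$n$-element subsets of $[2n]$ whose edges move one element by $1$. This graph is
connected, so $\exp(t\widehat H)$ has positive entries for $t>0$. Hence
\begin{equation}\label{eq:positive}
\text{all minors of $X\exp(tH)$ are positive for $X\in\Grtnn(n,2n)$ and $t>0$.}
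\end{equation}

The eigenvalues of $H$ are $\pm\lambda_1,\dots,\pm\lambda_n$, where
$\lambda_j=2\cos\frac{j\pi}{2n+1}>0$. Let $P$ be an $n\times2n$ matrix whose $j$-th row
is a unit eigenvector for $\lambda_j$. Since $DH=-HD$, the $j$-th row of $PD$ is an
eigenvector for $-\lambda_j$, and the rows of $P$ and $PD$ form an orthonormal basis.
The wedge product of the rows of $P$ is an eigenvector for the largest eigenvalue of
$\exp(\widehat H)$. By Perron's theorem, the largest eigenvalue of a matrix with
positive entries is simple and has a positive eigenvector. So, after negating a row if
necessary, all $\Delta_I(P)$ are positive.

If a matrix $C$ represents $X\in\Grtnn(n,2n)$, then
$\det(CP^T)=\sum_I\Delta_I(C)\Delta_I(P)>0$ by the Cauchy--Binet formula. Thus $X$ is
the row span of $P+BPD$ for a unique $n\times n$ matrix $B$, which depends continuously
on $X$. We have $(P+BPD)D(P+BPD)^T=B+B^T$. So $\OGtnn(n,2n)$ is homeomorphic to the
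compact set $Q\subset\R^{\binom n2}$ of skew-symmetric matrices $B=(b_{i,j})$ for which
the row span of $P+BPD$ is totally nonnegative.

In these coordinates, $\exp(tH)$ acts by
$b_{i,j}\mapsto e^{-t(\lambda_i+\lambda_j)}b_{i,j}$. Strict positivity of the minors is
an open condition. So $0$ is an interior point of $Q$, and by~\eqref{eq:positive} the
action sends $Q$ into its interior for $t>0$. Now change coordinates by the
homeomorphism of $\R^{\binom n2}$ given by
\[
z_{i,j}:=\operatorname{sign}(b_{i,j})\,|b_{i,j}|^{1/(\lambda_i+\lambda_j)}\qquad(i<j).
\]
The action becomes $z\mapsto e^{-t}z$. Therefore every ray from $0$ meets $Q$ in a
segment, and meets $\partial Q$ only at the far end of that segment. The map
$z\mapsto z/\|z\|$ is then a continuous bijection from the compact set $\partial Q$ to
the unit sphere, hence a homeomorphism. Its radial extension $rz\mapsto rz/\|z\|$, for
$z\in\partial Q$ and $0\le r\le1$, is a homeomorphism from $Q$ to the closed unit ball.
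\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}
Positroid cells can also be defined by prescribing which minors vanish. Our proof shows
directly that this gives the same cells $\Pi_\tau$. The set of vanishing minors
determines $\pi_X$. Conversely, $\Pi_\tau$ is built from a point by the maps of
Proposition~\ref{prop:step}, so this set is constant on $\Pi_\tau$ by
Lemma~\ref{lemma:minors}.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:main}, the two stratifications have the same closure relations.
Their combinatorial description is a separate result, which follows as
in~\cite[Section~5]{GP}. Let $\le$ be the order on matchings generated by resolving a
crossing of a reduced medial graph so that the graph stays reduced.
Lam~\cite[Section~4]{Lam18} identified this order with the dual of an induced subposet
of the affine Bruhat order. In terms of the rank conditions of~\cite{KLS}, his theorem
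says that $\tau'\le\tau$ if and only if every interval of $[2n]$ contains at least as
many pairs of $\tau'$ as of $\tau$. By Lemma~\ref{lemma:basis}, the number of pairs in
$I$ is $\dim X_I$, which is upper semicontinuous. So
$\overline{\Pi_\tau}\subset\bigsqcup_{\tau'\le\tau}\Pi_{\tau'}$. Equality follows from
Theorem~\ref{thm:cells}, since a crossing is resolved by sending its weight to $0$ or
to $\infty$.
\end{remark}

Galashin and Pylyavskyy also conjectured that the closure of every cell is a
ball~\cite[Conjecture~9.1]{GP}. The flow of Section~\ref{sec:ball} moves every point
into the top cell, so our argument does not address that conjecture.

\end{document}
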